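\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nA}{\mathcal{A}}
\newcommand{\nB}{\mathcal{B}}
\newcommand{\nG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
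\newtheorem{example}[theorem]{Example}

\begin{document}

\title[L\'evy processes without local convexity]{L\'evy processes with values in Suslin spaces without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a L\'evy-It\^o decomposition for every L\'evy process in a Suslin topological vector space and, more generally, in a Suslin abelian group. Neither local convexity nor completeness is assumed, and there is no condition on the L\'evy measure. In vector spaces the jumps can always be compensated by continuous functions of time. Linear functions suffice in locally convex spaces, in quasi-Banach spaces and in $L^0$. We characterise the separable $F$-spaces in which they always suffice, and we construct one in which they do not.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the L\'evy-It\^o decomposition in state spaces which need not carry any nonzero continuous linear functional. Baumgartner \cite[Theorem~8.1]{Bau} obtained the decomposition in a Suslin vector space under three hypotheses: the space is locally convex, it is complete, and the L\'evy measure is \emph{locally reducible}, that is, the small jump part lives on a compactly embedded separable Banach space. We remove all three, and the scalar multiplication as well. As in \cite{Bau}, a \emph{Wiener process} is a continuous L\'evy process. An \emph{exhaustion} for a measure $\nu$ is an increasing sequence of Borel sets of finite measure whose union has $\nu$-null complement.

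\begin{theorem*}[L\'evy-It\^o decomposition]
Let $X$ be a L\'evy process in a Suslin abelian group $G$. Then $X$ has a \cadlag{} version, whose jump measure $N$ is Poisson with an intensity $\lambda\otimes\nu$. There is a symmetric Wiener process $W$, independent of $N$, such that for every exhaustion $(A_n)$ for $\nu$ there are deterministic \cadlag{} functions $c_n$ with
\begin{equation}\label{eq:intro}
X_t=W_t+\lim_{n\to\infty}\Big(\int_{(0,t]\times A_n}x\dd N(s,x)-c_n(t)\Big).
\end{equation}
Outside a single null set, the convergence holds in the topology of $G$, uniformly on bounded time intervals. The limit is a L\'evy process. If $G$ is a topological vector space, then $W$ is unique and the $c_n$ can be chosen continuous.
\end{theorem*}

In the classical formula $c_n(t)=t\big(\int_{A_n\cap K}x\dd\nu-\gamma\big)$. Without local convexity this integral has no meaning in general, but one would still hope for \emph{linear compensators} $c_n(t)=tb_n$. They exist in the usual spaces. In particular, the classical formula holds in complete locally convex Suslin spaces without local reducibility (Corollary~\ref{cor:lcs}).

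\begin{theorem*}
Linear compensators exist in all locally pseudoconvex Suslin spaces, among them separable quasi-Banach spaces, and in all Suslin spaces satisfying the contraction principle, among them $L^p(0,1)$ for $0\le p<\infty$. A separable $F$-space has linear compensators for all L\'evy processes and exhaustions if and only if every sequence of L\'evy processes which tends to zero in probability at time $1$ does so at all earlier times.
\end{theorem*}

In general the hope is false, and the compensators in the first theorem cannot be improved in this way.

\begin{theorem*}
There is a L\'evy process in a separable $F$-space with separating dual which has no linear compensators, whichever exhaustion is used. There is a L\'evy process in a Polish abelian group which has no continuous compensators, whichever exhaustion is used.
\end{theorem*}

For vector spaces, the earlier decompositions known to us all use local convexity. We refer to \cite{Sato} for $\RR^d$, to Dettweiler \cite{Det83} for Banach spaces and to \"Ust\"unel \cite{Ust} for a class of nuclear spaces. After \cite{Bau}, Fonseca-Mora \cite{FM} treated strong duals of arbitrary nuclear spaces. For locally compact abelian groups see Bingham \cite{Bin}, and for the jumps of processes in more general groups see Siebert \cite{Sie85}. On the continuous side, Tsirelson \cite[Theorem~1.8, Corollary~1.10]{Tsi98} proved that the noise of a Wiener process in a Polish abelian group is generated by real Brownian motions, and that Wiener processes in separable $F$-spaces are Gaussian. Our Lemma~\ref{lem:chaos} is a minor variant of the first of these results. We include a proof, which follows his ideas on noise stability \cite{Tsi98,Tsi04}.

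Fourier transforms, expectations and Bochner integrals are unavailable in our setting, so centring is the main difficulty. We first compensate the jumps by one path of an independent copy, a classical device for sums of independent variables (cf.\ \cite[Chapter~III]{Par}). The continuous process which remains has stationary increments only up to a deterministic cocycle. Reflecting the Gaussian variables which generate this process shows that the cocycle is a coboundary, and produces $W$. Linearity of the compensators then turns out to be a stability problem for approximately additive functions. The counterexample exploits the different behaviour of lattice-valued processes at rational and irrational times.

Sections~\ref{sec:prelim} and~\ref{sec:levy} contain the basic tools and the \cadlag{} version. Section~\ref{sec:wiener} treats continuous processes and Section~\ref{sec:jumps} the jumps. The three theorems above are proved in Sections~\ref{sec:LI}, \ref{sec:linear} and~\ref{sec:counter}, respectively.

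\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces}
Throughout, $G$ is a Hausdorff abelian topological group which is a Suslin space, that is, a continuous image of a Polish space. We write $E$ for $G$ when it is a real topological vector space. An \emph{$F$-space} is a complete metrisable topological vector space.

A \emph{group seminorm} is a subadditive function $p\ge 0$ with $p(0)=0$ and $p(-x)=p(x)$. On $E$ it is an \emph{$F$-seminorm} if moreover $p(\alpha x)\le p(x)$ for $|\alpha|\le1$. The continuous group seminorms generate the topology of $G$, and the continuous $F$-seminorms generate that of $E$.

We use the following facts from \cite[Part~I, Chapter~II]{Sch}. Suslin spaces are hereditarily Lindel\"of, countable products of them are Suslin, finite Borel measures on them are Radon, and comparable Suslin topologies have the same Borel sets. In particular addition is measurable for the product $\sigma$-algebra.

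Since $G\setminus\{0\}$ is Lindel\"of, countably many continuous group seminorms separate points. We can therefore fix a continuous group seminorm $|\cdot|$ which vanishes only at $0$. The completion $\wh G$ of $(G,|\cdot|)$ is a Polish abelian group, and the Borel sets of $G$ are the traces of those of $\wh G$.

\begin{lemma}\label{lem:compact}
Let $K\subseteq G$ be compact. Then $|\cdot|$ induces the topology of $K$, and every neighbourhood of $0$ contains $\{x\in K:|x|<\delta\}$ for some $\delta>0$. A sequence of $K$-valued functions which is uniformly Cauchy for $|\cdot|$ converges uniformly in $G$.
\end{lemma}

\begin{proof}
A continuous injection of a compact space into a Hausdorff space is an embedding. If $U\ni0$ is open, then $|\cdot|$ is bounded away from zero on the compact set $K\setminus U$. Applying this to $K-K$ gives the last assertion.
\end{proof}

The time set is $T=[0,\infty)$, with Lebesgue measure $\lambda$. A time horizon $u$ is always a positive integer. For $f\colon T\to G$ put
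\[
\partial f(s,t):=f(s+t)-f(s)-f(t).
\]
We say that $f_n\to f$ \emph{locally uniformly} if, for every $u$ and every neighbourhood $U$ of $0$, eventually $f_n(t)-f(t)\in U$ for all $t\le u$.

\subsection{Independent summands}
Probability spaces are complete, and sub-$\sigma$-algebras contain the null sets. If $\xi$ and $\eta$ are independent, we call $\xi$ a \emph{summand} of $\xi+\eta$. A prime on a random element denotes an independent copy.

\begin{lemma}\label{lem:summand}
If $\xi$ is a summand of $\zeta$, then for compact $K$ and $\e>0$,
\[
\PP(\xi-\xi'\notin K-K)\le2\PP(\zeta\notin K),\qquad
\PP(|\xi-\xi'|>2\e)\le2\PP(|\zeta|>\e).
\]
\end{lemma}

\begin{proof}
With $\zeta=\xi+\eta$, write $\xi-\xi'=(\xi+\eta)-(\xi'+\eta)$.
\end{proof}

\begin{lemma}[Ottaviani]\label{lem:ott}
Let $S_1,\dots,S_n$ be the partial sums of independent random elements, and let $B_1,B_2$ and $C\supseteq B_1-B_2$ be Borel sets. If $\PP(S_n-S_k\in B_2)\ge\frac12$ for all $k\le n$, then
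\[
\PP(S_k\notin C\text{ for some }k\le n)\le2\PP(S_n\notin B_1).
\]
\end{lemma}

\begin{proof}
If $S_k\notin C$ and $S_n-S_k\in B_2$, then $S_n\notin B_1$. Decompose according to the first $k$ with $S_k\notin C$.
\end{proof}

We also apply these lemmas to \cadlag{} paths on $[0,u]$, regarded as elements of the Suslin group $G^{\QQ\cap[0,u]}$.

\section{L\'evy processes in Suslin groups}\label{sec:levy}

\begin{definition}
A $G$-valued process $(X_t)_{t\in T}$ is a \emph{L\'evy process} if $X_0=0$, its increments are independent and stationary, and $\PP(X_t\in U)\to1$ as $t\searrow0$ for every open $U\ni0$. It is a \emph{Wiener process} if its paths are a.s.\ continuous, and \emph{symmetric} if $X$ and $-X$ have the same law.
\end{definition}

\begin{proposition}\label{prop:cadlag}
Every L\'evy process has a version $X$ which is \cadlag{} in $G$. For all $u$ and $\e>0$ there is a compact set $K$ with $\PP(X_t\in K\text{ for all }t\le u)\ge1-\e$.
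\end{proposition}

\begin{proof}
Let $\mu_t$ be the law of $X_t$ and let $\e<\frac12$. Take a compact $K_0$ with $\mu_u(K_0)>1-\e$. Since $\mu_u=\mu_t*\mu_{u-t}$, for each $t\le u$ there is $x_t$ with $\mu_t(K_0+x_t)>1-\e$.

We claim that $\{x_t:t\le u\}$ is relatively compact. As $G$ is regular, it suffices to find a cluster point of a given net $(x_{t_\alpha})$, and we may assume $t_\alpha\to t$. Choose a compact $C$ with $\mu_t(C)>\frac12$. For every open $U\ni0$ we eventually have $\mu_{t_\alpha}(C+U)>\frac12$, and hence $x_{t_\alpha}\in C-K_0+U$. A net which is eventually in every neighbourhood of a compact set has a cluster point. This proves the claim.

Thus there is a compact $K_1$ with $\mu_t(K_1)>1-\e$ for all $t\le u$. By Lemma~\ref{lem:ott}, with probability at least $1-2\e$ we have $X_t\in K_1-K_1$ for all rational $t\le u$.

By the Dynkin-Kinney criterion, a Markov process in a complete separable metric space has a \cadlag{} version if, for each $\delta>0$, the probability of a displacement larger than $\delta$ in time $t$ tends to zero with $t$, uniformly in the starting point; cf.\ \cite[Chapter~III, \S4]{GS}. So $X$ has a \cadlag{} version in $\wh G$. On $[0,u]$ this version stays in $K_1-K_1$ with probability at least $1-2\e$. Since $\e$ is arbitrary, it is a.s.\ \cadlag{} in $G$ by Lemma~\ref{lem:compact}.
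\end{proof}

Two \cadlag{} versions are indistinguishable. From now on all L\'evy processes are taken \cadlag.

\begin{lemma}\label{lem:max}
Let $Z$ be a L\'evy process and $\xi=Z-Z'$. If $\PP(|\xi_u|>\e)\le\frac14$, then $\PP(\sup_{t\le u}|\xi_t|>3\e)\le2\PP(|\xi_u|>\e)$.
\end{lemma}

\begin{proof}
For $t\le u$, $Z_t$ is a summand of $\xi_u$, so $\PP(|\xi_t|>2\e)\le\frac12$ by Lemma~\ref{lem:summand}. Apply Lemma~\ref{lem:ott} along finite sets of rational times.
\end{proof}

\section{Wiener processes in Suslin groups}\label{sec:wiener}

Let $Y$ be a continuous process with $Y_0=0$ and independent increments. For a compact interval $I\subseteq T$, let $\nG_I$ be generated by the increments of $Y$ within $I$, and let $L^2_0(\nG_I)$ be the space of centred real variables in $L^2(\nG_I)$. Let $H_I$ be the closed space of all $\xi\in L^2_0(\nG_I)$ such that
\[
\xi=\sum_{J\in\pi}\EE[\xi\,|\,\nG_J]
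\]
for every partition $\pi$ of $I$ into finitely many intervals. By independence, $H_J\subseteq H_I$ for $J\subseteq I$.

\begin{lemma}[cf.\ Tsirelson \cite{Tsi98,Tsi04}]\label{lem:chaos}
Let $Y$ be as above, with values in $\wh G$. Suppose that for all $s,t$ the law of $Y_{s+t}-Y_s$ is a translate of the law of $Y_t$. Then $H_I$ consists of Gaussian variables and generates $\nG_I$.
\end{lemma}

\begin{proof}
\emph{Gaussianity.} Consider first $\xi=\prod_jf_j(Y_{t_j}-Y_{t_{j-1}})$, with $0=t_0<\dots<t_m$ and bounded continuous $f_j$. The functions $(s,x)\mapsto\EE f_j(x+Y_{t_j}-Y_s)$ are continuous, so the martingale $\EE[\xi\,|\,\nG_{[0,s]}]$ has continuous paths. Such products are total in $L^2(\sigma(Y))$. By Doob's inequality the conclusion holds for all $\xi$ in this space. If $\xi\in H_{[0,u]}$, the increment of the martingale over $J\subseteq[0,u]$ is $\EE[\xi\,|\,\nG_J]$. It is then a continuous real process with independent increments, so $\xi$ is Gaussian.

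\emph{The spaces $V_k$.} For a partition $\pi$ of $I$, independence gives
\[
L^2(\nG_I)=\bigoplus_{S\subseteq\pi}\ \bigotimes_{J\in S}L^2_0(\nG_J).
\]
Let $P_S$ be the projection onto the term indexed by $S$, and let $V_k(\pi)$ be the sum of the terms with $\#S\le k$. When $\pi$ is refined, each term splits into terms whose index sets have at least the same cardinality. Hence $V_k(\pi)$ decreases under refinement, and the projections onto these spaces converge strongly to the projection onto $V_k:=\bigcap_\pi V_k(\pi)$. Each $P_S$ preserves $V_k$.

We show by induction that $V_k\subseteq L^2(\sigma(H_I))$. The space $V_0$ consists of the constants. If $\xi\in V_k$ is orthogonal to $V_{k-1}$, then
\[
\xi=\lim_\pi\sum_{S\subseteq\pi,\ \#S=k}P_S\xi .
\]
Let $\#S=k$ and subdivide some $J\in S$. As $P_S\xi\in V_k$, it has no component involving two or more pieces of $J$. This holds for every subdivision of every $J\in S$, so $P_S\xi\in\bigotimes_{J\in S}H_J\subseteq L^2(\sigma(H_I))$.

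\emph{Density of $\bigcup_kV_k$.} Let $\xi$ be a bounded Lipschitz function of the increments of $Y$ over the intervals of a partition $\pi_0$ of $I$. Such variables are dense in $L^2(\nG_I)$. Let $\pi$ refine $\pi_0$. Select each interval of $\pi$ independently with probability $q$, and replace the increments of $Y$ on the selected intervals by those of $Y'$. This turns $\xi$ into a variable $\xi^q$ with
\[
\EE(\xi-\xi^q)^2=2\sum_{S\subseteq\pi}\big(1-(1-q)^{\#S}\big)\|P_S\xi\|_2^2 .
\]
By hypothesis $Y-Y'$ has stationary increments. Given the selection, the increment over $J\in\pi_0$ therefore changes by a variable distributed as $Y_\tau-Y'_\tau$, where $\tau$ is the total selected length in $J$. Since $\EE\tau\le q\lambda(I)$, we get $\EE(\xi-\xi^q)^2\le\eta(q)$, where $\eta$ does not depend on $\pi$ and $\eta(q)\to0$ as $q\to0$. If $(1-q)^k\le\frac12$, then $\dist(\xi,V_k(\pi))^2\le\eta(q)$ for all such $\pi$. Hence $\dist(\xi,V_k)^2\le\eta(q)$, which completes the proof.
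\end{proof}

The next result takes the place of subtracting the mean.

\begin{proposition}\label{prop:centre}
Let $Y$ be a continuous process in $G$ with $Y_0=0$ and independent increments. Let $\kappa\colon T^2\to G$ be a pointwise limit of functions $\partial c_n$. Suppose that for every $s$,
\[
Y^s_t:=Y_{s+t}-Y_s-\kappa(s,t),\qquad t\in T,
\]
is a continuous process with the law of $Y$. Then there is a continuous $a\colon T\to G$ with $\partial a=\kappa$ such that $W:=Y-a$ is a symmetric Wiener process.
\end{proposition}

\begin{proof}
Let $H$ be the closure of $\bigcup_uH_{[0,u]}$, and let $g=(g_k)$ be an orthonormal basis of this separable space. By Lemma~\ref{lem:chaos}, the $g_k$ are independent standard Gaussian variables and generate $\sigma(Y)$. Every $\sigma(Y)$-measurable random element of a Polish space is thus a Borel function of $g$, and also of $Y\in C(T;\wh G)$. On such elements define
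\[
\Theta f(g):=f(-g),\qquad U_sf(Y):=f(Y^s).
\]
Both operations preserve joint laws and commute with Borel maps. We have $\Theta h=-h$ for $h\in H$. Since $H_I$ generates $\nG_I$, it follows that $\Theta$ preserves $\nG_I$-measurability. Moreover $U_s$ carries $\nG_I$ onto $\nG_{I+s}$ for every $I$, and hence $H$ into $H$. Therefore $\Theta U_s=U_s\Theta$, first on $H$ and then everywhere.

Put $Z:=Y+\Theta Y$. This process is continuous in $\wh G$, its increments within $I$ are $\nG_I$-measurable, and
\begin{equation}\label{eq:Z}
Z_{s+t}-Z_s=U_sZ_t+2\kappa(s,t).
\end{equation}
So Lemma~\ref{lem:chaos} applies to $Z$. Let $\xi$ belong to the space $H_I$ formed from $Z$. For every partition $\pi$ of $I$, $\xi$ is a sum of centred $\nG_J$-measurable variables, $J\in\pi$. Hence $\xi\in H$ and $\Theta\xi=-\xi$. But $\Theta Z=Z$ gives $\Theta\xi=\xi$, so $\xi=0$. By the lemma, $Z$ is a deterministic function $m$. It has values in $G$ because $\Theta Y_t$ has the law of $Y_t$, and \eqref{eq:Z} gives $\partial m=2\kappa$.

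We cannot divide by $2$ in $G$, so we halve the time. Define
\[
a(t):=m(t/2)+\kappa(t/2,t/2)=m(t/2)+\lim_n\big(c_n(t)-2c_n(t/2)\big).
\]
Then $\partial a(s,t)=2\kappa(s/2,t/2)+\kappa(s,t)-2\kappa(s/2,t/2)=\kappa(s,t)$. Consequently
\begin{equation}\label{eq:Wshift}
W_{s+t}-W_s=Y^s_t-a(t),
\end{equation}
and the increments of $W$ are stationary. Furthermore
\[
W_t=Y^{t/2}_{t/2}+Y_{t/2}-m(t/2)=Y^{t/2}_{t/2}-\Theta Y_{t/2}.
\]
The last two terms are measurable for $\nG_{[t/2,t]}$ and $\nG_{[0,t/2]}$, respectively, so they are independent copies of $Y_{t/2}$. Thus $W_t$ is symmetric and tends to $0$ in probability in $G$ as $t\searrow0$. Hence $W$ is a symmetric L\'evy process. The deterministic function $a=Y-W$ is continuous in probability, so it is continuous, and $W$ has continuous paths.
\end{proof}

\section{Jump processes and random measures}\label{sec:jumps}

\subsection{The jump measure}
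Let $X$ be a L\'evy process in $G$, with jumps $\Delta X_t=X_t-X_{t-}$. For Borel sets $B\subseteq T\times G$ and $A\subseteq G$ put
\[
N(B):=\#\{t>0:\Delta X_t\neq0,\ (t,\Delta X_t)\in B\},\qquad N_t(A):=N((0,t]\times A).
\]
These are random variables, since $X$ is \cadlag{} in the Polish group $\wh G$. The \emph{L\'evy measure} is $\nu(A):=\EE N_1(A)$. If $A\subseteq\{|x|>\e\}$, then $N_t(A)$ is a finite counting process with unit jumps and stationary independent increments, hence a Poisson process. So $\nu(|x|>\e)<\infty$, exhaustions exist, and $\EE N_t(A)=t\nu(A)$ for all $A$.

If $\nu(A)<\infty$, then $N_t(A)$ is again a Poisson process, and we define the L\'evy processes
\[
L^A_t:=\int_{(0,t]\times A}x\dd N(s,x),\qquad R^A:=X-L^A .
\]
The integral is a finite sum. The following lemma is proved by a classical martingale argument, cf.\ \cite{Bre}.

\begin{lemma}\label{lem:indep}
If $\nu(A)<\infty$, then $R^A$ is independent of $N|_{T\times A}$. The measure $N$ is a Poisson random measure with intensity $\lambda\otimes\nu$.
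\end{lemma}

\begin{proof}
Fix $t$, a bounded $|\cdot|$-Lipschitz function $f$, and $Z_s=\sum_{i=1}^k\alpha_iN_s(B_i)$ with $\alpha_i\ge0$ and $B_i\subseteq A$. The function $h(s,x)=\EE f(x+R^A_{t-s})$ is continuous. On $[0,t]$, the processes
\[
M_s=h(s,R^A_s),\qquad \wt M_s=\ee^{-Z_s}/\EE\ee^{-Z_s}
\]
are bounded \cadlag{} martingales in the filtration of $X$. They have no common jumps, and the total variation of $\wt M$ is bounded. For every partition $(s_j)$ of $[0,t]$,
\[
\EE M_t\wt M_t-M_0\wt M_0=\EE\sum_j(M_{s_{j+1}}-M_{s_j})(\wt M_{s_{j+1}}-\wt M_{s_j}).
\]
The right side tends to $0$ with the mesh, by dominated convergence. Thus $\EE f(R^A_t)\ee^{-Z_t}=\EE f(R^A_t)\,\EE\ee^{-Z_t}$, and $R^A_t$ is independent of $(N_t(B_i))_i$. These processes have jointly stationary and independent increments, so the first assertion follows.

If $B_1,\dots,B_k$ are disjoint and of finite measure, the processes $N_\cdot(B_i)$, $i\ge2$, are functions of $R^{B_1}$. By induction the Poisson processes $N_\cdot(B_i)$ are independent. This gives the second assertion.
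\end{proof}

\subsection{Summing the jumps}
Fix an exhaustion $(A_n)$, put $A_0=\emptyset$, and write $L^n=L^{A_n}$ and $R^n=R^{A_n}$. Primed objects are formed from $X'$.

\begin{theorem}\label{thm:sym}
Almost surely, the processes $D^n:=L^n-L'^n$ converge locally uniformly in $G$, and $\{D^n_t:n\in\NN,\ t\le u\}$ is relatively compact for every $u$.
\end{theorem}

\begin{proof}
Let $\e\le\frac14$, take $K$ from Proposition~\ref{prop:cadlag}, and put $K_1=K-K$. By Lemma~\ref{lem:indep}, the path $L^m-L^n$ is a summand of $X$ for $n\le m$. By Lemma~\ref{lem:summand}, $D^m-D^n$ stays in $K_1$ on $[0,u]$ with probability at least $1-2\e$. The paths $D^{n+1}-D^n$ are independent, so Lemma~\ref{lem:ott} gives
\begin{equation}\label{eq:contain}
\PP(D^n_t\in K_1-K_1\text{ for all }n\text{ and }t\le u)\ge1-4\e .
\end{equation}

We claim that $(D^n_u)_n$ is Cauchy in probability for $|\cdot|$. Otherwise there are $\delta>0$ and $n_1<m_1\le n_2<m_2\le\cdots$ such that the independent L\'evy processes $\xi^k=D^{m_k}-D^{n_k}$ satisfy $\PP(|\xi^k_u|\ge3\delta)\ge3\delta$. Choose $j\in\NN$ so that $h=u/j$ satisfies $\PP(|X_h|>\delta)\le\delta$. By \eqref{eq:contain} the laws of $\xi^k_h$ are uniformly tight. Passing to a subsequence, we may assume that they converge weakly on $\wh G$ to some $\varrho$.

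Now the laws of both
\[
\xi^k_u\qquad\text{and}\qquad\xi^{k+1}_h+\dots+\xi^{k+j}_h
\]
converge to $\varrho^{*j}$. The first sequence gives $\varrho^{*j}(|x|\ge3\delta)\ge3\delta$. The terms of the second have the form $L^B_h-L'^B_h$, where $L^B_h$ is a summand of $X_h$. So Lemma~\ref{lem:summand} gives $\varrho^{*j}(|x|>2\delta)\le2\delta$. This contradiction proves the claim.

By Lemma~\ref{lem:max}, $(D^n)$ is Cauchy in probability for $\|f\|=\sup_{t\le u}|f(t)|$. For $\delta>0$, large $n$ and all $m\ge n$, Lemma~\ref{lem:ott} yields
\[
\PP\big(\max_{n\le k\le m}\|D^k-D^n\|>2\delta\big)\le2\PP(\|D^m-D^n\|>\delta).
\]
Hence $(D^n)$ is a.s.\ Cauchy for $\|\cdot\|$. We conclude by \eqref{eq:contain} and Lemma~\ref{lem:compact}.
\end{proof}

\begin{proposition}\label{prop:Y}
There are deterministic \cadlag{} functions $c_n\colon T\to G$ such that $R^n+c_n$ converges a.s.\ locally uniformly to a continuous process $Y$, which is independent of $N$.
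\end{proposition}

\begin{proof}
Realise $(X,X')$ on a product space. By Theorem~\ref{thm:sym} and Proposition~\ref{prop:cadlag}, $R^n-R'^n=X-X'-D^n$ converges a.s.\ locally uniformly, and the limit has relatively compact range on each $[0,u]$. Almost surely every jump of $X$ and $X'$ belongs to some $A_n$, and for each $\e>0$ only finitely many jumps on $[0,u]$ have size larger than $\e$. Thus the largest jump of $R^n-R'^n$ on $[0,u]$ tends to zero. The limit is therefore $|\cdot|$-continuous, and continuous in $G$ by Lemma~\ref{lem:compact}.

By Fubini's theorem we can fix $\omega'$ such that all this holds for almost every $\omega$. Put $c_n:=-R'^n(\omega')$. For $n\ge m$, $R^n$ is independent of $N|_{T\times A_m}$. Letting first $n$ and then $m$ tend to infinity shows that $Y$ is independent of $N$.
\end{proof}

\section{L\'evy-It\^o decomposition}\label{sec:LI}

\begin{theorem}[L\'evy-It\^o decomposition]\label{thm:LI}
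Let $X$ be a L\'evy process in a Suslin abelian group $G$, with jump measure $N$ and L\'evy measure $\nu$.
\begin{enumerate}
\item $X=W+J$, where $W$ is a symmetric Wiener process independent of $N$, and $J$ is a $\sigma(N)$-measurable L\'evy process.
\item For every exhaustion $(A_n)$ there are deterministic \cadlag{} functions $c_n$, called \emph{compensators}, such that a.s.\ locally uniformly in $G$,
\begin{equation}\label{eq:J}
J_t=\lim_{n\to\infty}\Big(\int_{(0,t]\times A_n}x\dd N(s,x)-c_n(t)\Big).
\end{equation}
\item If $G$ is a topological vector space, the decomposition in \textup{(1)} is unique and the compensators can be chosen continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix an exhaustion and take $c_n$ and $Y$ from Proposition~\ref{prop:Y}. We regard $Y=Y(X)$ as an adapted functional of $X$. The process $\tau_sX:=X_{s+\cdot}-X_s$ has the law of $X$ and is independent of the past up to time $s$. Hence
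\[
Y_t(\tau_sX)=\lim_n\big(R^n_{s+t}-R^n_s+c_n(t)\big)
\]
exists a.s.\ for all $t$ and defines a continuous process with the law of $Y$. Comparing with $Y_{s+t}-Y_s$, we see that $\kappa:=\lim_n\partial c_n$ exists pointwise in $G$ and that
\[
Y_{s+t}-Y_s-\kappa(s,t)=Y_t(\tau_sX).
\]
In particular $Y$ has independent increments. Proposition~\ref{prop:centre} provides a symmetric Wiener process $W=Y-a$, which is independent of $N$. By \eqref{eq:Wshift}, $W_{s+t}-W_s=W_t(\tau_sX)$. Therefore $J:=X-W$ is a L\'evy process. It is $\sigma(N)$-measurable because $J=\lim_n(L^n-c_n+a)$.

(2) The jump measure of $J$ is $N$. Apply Proposition~\ref{prop:Y} to $J$ and the given exhaustion. This gives functions $\wt c_n$ such that $J-L^n+\wt c_n$ converges to a continuous process $\wt Y$ independent of $N$. Since $\wt Y$ is also $\sigma(N)$-measurable, it is deterministic. Take $c_n=\wt c_n-\wt Y$.

(3) Let $X=\wt W+\wt J$ be another such decomposition. Then $W_t=\wt W_t+\zeta$ with a $\sigma(N)$-measurable $\zeta$. Conditioning on $N$ shows that, for almost every value $z$ of $\zeta$, $W_t$ has the law of $\wt W_t+z$. By symmetry, the law of $W_t$ is invariant under translation by $2z$. If $K$ is compact and has mass larger than $\frac12$, then $2kz\in K-K$ for all $k\in\NN$. Compact sets are bounded, so $z=0$.

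For the continuity, fix $\omega$ such that \eqref{eq:J} holds, all jumps of $j:=J(\omega)$ lie in $\bigcup_nA_n$, and $j$ has relatively compact range on bounded intervals. We may replace $c_n$ by $L^n(\omega)-j$, because the difference tends to zero locally uniformly. Then $\sup_{t\le u}|\Delta c_n(t)|\to0$ for every $u$.

For each $n$ choose points $0=t_0<t_1<\cdots\to\infty$ with gaps at most $1$, including all jump times of $L^n(\omega)$, such that $|j(t)-j(t_i)|\le1/n$ on $[t_i,t_{i+1})$. Let $\bar c_n$ be the piecewise linear interpolation of $c_n$ at these points. Let $K$ be a compact set containing $j([0,u+1])$. For $t_i\le u$ and $t\in[t_i,t_{i+1}]$, the increment $c_n(t)-c_n(t_i)$ lies in the compact set $(K-K)+(K-K)$, and
\[
|c_n(t)-c_n(t_i)|\le\frac1n+\sup_{s\le u+1}|\Delta c_n(s)|.
\]
By Lemma~\ref{lem:compact}, for large $n$ all these increments lie in a given balanced neighbourhood $U$ of $0$. Then $c_n-\bar c_n$ takes values in $U+U$ on $[0,u]$. So the $\bar c_n$ are continuous compensators.
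\end{proof}

\section{Linear compensators}\label{sec:linear}

\begin{definition}
A Suslin vector space $E$ \emph{has linear compensators} if, for every L\'evy process in $E$ and every exhaustion, \eqref{eq:J} holds with $c_n(t)=tb_n$ for suitable $b_n\in E$.
\end{definition}

Start with continuous compensators $c_n$ and put $e_n(t):=c_n(t)-tc_n(1)$. The processes $V^n:=J-L^n+c_n$ tend to zero a.s.\ locally uniformly. Since $J-L^n$ is a L\'evy process, $V^n_{s+t}-V^n_s$ has the law of $V^n_t+\partial c_n(s,t)$. As $\partial c_n=\partial e_n$, it follows that for every continuous $F$-seminorm $p$ and every $u$,
\begin{equation}\label{eq:defect}
\eta_n(u):=\sup_{s,t\le u}p(\partial e_n(s,t))\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:pointwise}
If $e_n(t)\to0$ for every $t\in(0,1)$, then the functions $t\mapsto tc_n(1)$ are compensators.
\end{lemma}

\begin{proof}
By \eqref{eq:defect} and $e_n(1)=0$, we have $e_n(t)\to0$ for all $t\in T$. For $t\le u$ and $s\le1$ we have $p(e_n(t))\le\eta_n(u)+p(e_n(s+t))+p(e_n(s))$. Truncating and integrating over $s$ gives
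\[
\sup_{t\le u}p(e_n(t))\wedge1\le\eta_n(u)+2\int_0^{u+1}p(e_n(s))\wedge1\dd s\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Sufficient conditions}
The space $E$ is \emph{locally pseudoconvex} if its topology is generated by $F$-seminorms satisfying $p(\alpha x)=|\alpha|^rp(x)$, where $r\in(0,1]$ may depend on $p$. This includes locally convex spaces and, by the Aoki-Rolewicz theorem, quasi-Banach spaces.

Write $[\xi]_p:=\EE(p(\xi)\wedge1)$, and let $(\e_i)$ be independent symmetric signs. We say that $E$ satisfies the \emph{contraction principle} if, for every continuous $F$-seminorm $p$ and $\beta>0$, there are a continuous $F$-seminorm $q$ and $\delta>0$ such that
\[
\Big[\sum_i\e_ix_i\Big]_q\le\delta\quad\Longrightarrow\quad\Big[\sum_i\alpha_i\e_ix_i\Big]_p\le\beta
\]
for all finite families $x_i\in E$ and $\alpha_i\in[-1,1]$.

\begin{theorem}\label{thm:suff}
A Suslin vector space has linear compensators if it is locally pseudoconvex or satisfies the contraction principle.
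\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:pointwise}. In the first case we use the doubling argument of Hyers \cite{Hy}. Let $p$ be $r$-homogeneous and $M_n=\sup_{t\le1}p(e_n(t))<\infty$. We have $2e_n(t)=e_n(2t)-\partial e_n(t,t)$, and $e_n(2t)=e_n(2t-1)+\partial e_n(2t-1,1)$ if $2t>1$. Hence $2^rM_n\le M_n+2\eta_n(1)$, and $M_n\to0$.

In the second case fix $t\in(0,1)$, and let $B=A_m\setminus A_n$ with $n<m$. In law, the jumps of $L^B$ on $(0,1]$ form a finite random family $(x_i)$, placed at independent uniform times $U_i$ which are independent of the family. Taking $\e_i=\operatorname{sign}(\frac12-U_i)$, we see that $\sum_i\e_ix_i$ has the law of $D^m_{1/2}-D^n_{1/2}$. By Theorem~\ref{thm:sym} it tends to zero in probability as $n,m\to\infty$.

We write a centred indicator as a difference of two symmetric variables, in the spirit of \cite{RS}. Let $\wt U_i$ be the fractional part of $U_i-t$. Then $\wt U_i-U_i=1_{\{U_i<t\}}-t$, so
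\[
L^B_t-tL^B_1=\sum_i\big(\wt U_i-\tfrac12\big)x_i-\sum_i\big(U_i-\tfrac12\big)x_i .
\]
Each sum has the law of $\sum_i\alpha_i\e_ix_i$, with $\alpha_i\in[0,\frac12]$ independent of the signs and of $(x_i)$. Conditioning on $(x_i)$ and $(\alpha_i)$ and using Markov's inequality, we obtain
\[
[L^B_t-tL^B_1]_p\le2\beta+2\delta^{-1}[D^m_{1/2}-D^n_{1/2}]_q .
\]
Thus $L^B_t-tL^B_1\to0$ in probability. By \eqref{eq:J} this means that $e_m(t)-e_n(t)\to0$.

Consequently $\varphi(t):=\lim_np(e_n(t))$ exists and is finite on $(0,1)$. By \eqref{eq:defect}, $ke_n(l/k)-le_n(1)\to0$, so $e_n\to0$ at all positive rationals. Using \eqref{eq:defect} again, $\varphi$ vanishes at the rationals, and $\varphi(s)=\varphi(t)$ whenever $s-t\in\QQ$. So $\varphi$ takes each of its values on a dense set. As a pointwise limit of continuous functions it has a point of continuity. Hence it is constant, and $\varphi=0$.
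\end{proof}

\begin{example}
Let $\phi\colon[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, vanish only at $0$, and satisfy $\phi(2v)\le C\phi(v)$. The Orlicz space $L^\phi(0,1)$ is a separable $F$-space in which $f_n\to0$ means $\rho(f_n):=\int\phi(|f_n|)\dd\lambda\to0$. The choices $\phi(v)=v^p$ and $\phi(v)=v\wedge1$ give $L^p$ and $L^0$. These spaces satisfy the contraction principle, by the usual square function argument.

Indeed, let $S=\sum\e_if_i$ and $\sigma=(\sum f_i^2)^{1/2}$. The Paley-Zygmund inequality gives $\PP(|S|\ge\sigma/2)\ge3/16$ at each point of $(0,1)$. The random variable $\int\phi(\sigma)1_{\{|S|\ge\sigma/2\}}\dd\lambda$ is bounded by $\rho(\sigma)$ and by $C\rho(S)$, and its mean is at least $3\rho(\sigma)/16$. So $\PP(C\rho(S)\ge\rho(\sigma)/16)\ge1/8$, and $\rho(\sigma)$ is small if $S$ is small in probability. On the other hand $\phi(wv)\le C(1+w)^{\log_2C}\phi(v)$. Khintchine's inequality therefore bounds $\EE\rho(\sum\alpha_i\e_if_i)$ by a constant times $\rho(\sigma)$.
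\end{example}

We now return to the setting of \cite{Bau}. In a complete locally convex Suslin space, the L\'evy-Khintchine formula \cite[Satz~2.5]{Det76} gives
\[
\EE\ee^{\ii a(X_1)}=\exp\Big(\ii a(\gamma)-\tfrac12a(Qa)+\int_E\big(\ee^{\ii a}-1-\ii a1_K\big)\dd\nu\Big),\qquad a\in E'.
\]
Here $\gamma\in E$, $Q\colon E'\to E$ is a covariance operator, and $K$ is compact and absolutely convex with $\nu(K^c)<\infty$. One calls $(\gamma,Q,\nu,K)$ the \emph{characteristics} of $X$. This $\nu$ agrees with ours: the two measures have the same finite-dimensional images away from the origin, neither charges $0$, and a separating sequence in $E'$ generates the Borel sets.

\begin{corollary}\label{cor:lcs}
Let $X$ be a L\'evy process with characteristics $(\gamma,Q,\nu,K)$ in a complete locally convex Suslin space. Let $B_n\subseteq K$ be an exhaustion for $\nu|_K$. Then $W$ has covariance operator $Q$, and a.s.\ locally uniformly
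\[
X_t=\gamma t+W_t+\lim_n\Big(L^{B_n}_t-t\int_{B_n}x\dd\nu\Big)+L^{K^c}_t .
\]
\end{corollary}

\begin{proof}
The weak integrals $m_n=\int_{B_n}x\dd\nu$ exist because $K$ is compact and convex. Take linear compensators $tb_n$ for $A_n=B_n\cup K^c$, and put $v_n=\gamma-m_n+b_n$. It suffices to identify the law of $W_1$ and to show that $v_n\to0$.

The variables $\zeta_n=J_1-L^n_1+b_n$ tend to zero a.s.\ and are independent of $W$. Since $W_1+\zeta_n=R^n_1+b_n$, Lemma~\ref{lem:indep} gives
\[
\EE\ee^{\ii a(W_1)}\,\EE\ee^{\ii a(\zeta_n)}
=\ee^{-a(Qa)/2}\exp\Big(\ii a(v_n)+\int_{K\setminus B_n}(\ee^{\ii a}-1-\ii a)\dd\nu\Big).
\]
The variable $a(W_1)$ is centred Gaussian. Taking moduli and letting $n\to\infty$ shows that its variance is $a(Qa)$, so the first factors on both sides cancel.

Let $(a_n)$ be an equicontinuous sequence in $E'$. Then $a_n(\zeta_n)\to0$ a.s., and the $a_n$ are uniformly bounded on $K$. Taking moduli at $a=sa_n$ with a small $s>0$ gives $\int_{K\setminus B_n}a_n^2\dd\nu\to0$. Hence $\ee^{\ii sa_n(v_n)}\to1$ for all $s\in\RR$, and $a_n(v_n)\to0$. By the Hahn-Banach theorem, $v_n\to0$.
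\end{proof}

If $K$ is a reducing set, the choice $B_n=K\setminus\frac1{n+1}K$ gives the formula of \cite[Theorem~8.1]{Bau}. In that case \cite{Bau} also obtains convergence in the Banach space spanned by $K$. We make no such claim without local reducibility.

\subsection{A characterisation}

\begin{theorem}\label{thm:char}
For a separable $F$-space $E$ the following are equivalent.
\begin{enumerate}
\item $E$ has linear compensators.
\item If $X^k$ are L\'evy processes in $E$ and $X^k_1\to0$ in probability, then $X^k_t\to0$ in probability for every $t\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1): Apply (2) to the L\'evy processes $J_t-L^n_t+tc_n(1)=V^n_t-e_n(t)$, and use Lemma~\ref{lem:pointwise}.

(1) $\Rightarrow$ (2): Let $|\cdot|$ be a complete $F$-norm for $E$. Suppose that $X^k_1\to0$ in probability, while $\liminf_k\EE(|X^k_\theta|\wedge1)>0$ for some $\theta\in(0,1)$. Decompose $X^k=W^k+J^k$. For $t\le1$, $W^k_t$ has the law of $W^k_{t/2}-W'^k_{t/2}$, and $W^k_{t/2}$ is a summand of $X^k_1$. So $W^k_t\to0$ in probability by Lemma~\ref{lem:summand}.

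Approximating $J^k$ by means of (1), we may therefore assume that $X^k_t=C^k_t-tb_k$ with compound Poisson processes $C^k$. Next we approximate the jumps of $C^k$ in probability by variables with finitely many values, and perturb these values slightly. So we may also assume that the jumps of $C^k$ lie in a finite set $F_k$, and that $F_1,-F_1,F_2,-F_2,\dots$ are pairwise disjoint.

Take all $C^k$ and $C'^k$ independent. By Lemma~\ref{lem:max}, $\sup_{t\le u}|C^k_t-C'^k_t|\to0$ in probability for every $u$. After passing to a subsequence, $X:=\sum_k(C^k-C'^k)$ converges a.s.\ locally uniformly and is a L\'evy process. No two of the processes $C^k,C'^k$ jump simultaneously, so $C^k=L^{F_k}$ and $-C'^k=L^{-F_k}$. Thus $X$ is $\sigma(N)$-measurable, and $X=J$ by uniqueness.

For the exhaustion $A_k=F_k\cup\bigcup_{i<k}(F_i\cup-F_i)$ we have
\[
L^k=\sum_{i<k}(C^i-C'^i)+C^k .
\]
By (1) there are $\wt b_k$ with $C^k_t-t\wt b_k\to0$ a.s.\ for all $t$. At $t=1$ this gives $\wt b_k-b_k\to0$. Hence $X^k_\theta\to0$, a contradiction.
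\end{proof}

\section{A space without linear compensators}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $\theta=1/\sqrt2$. There are a separable $F$-space $E$ with separating dual and a L\'evy process $X$ in $E$ with the following properties.
\begin{enumerate}
\item There are no exhaustion $(A_k)$ and vectors $b_k\in E$ such that $L^{A_k}_t-tb_k$ converges in probability for both $t=1$ and $t=\theta$.
\item $X$ takes values in a closed subgroup $G$ of $E$. As a L\'evy process in $G$, it has no continuous compensators for any exhaustion.
\end{enumerate}
\end{theorem}

\subsection{The space}
We build $F$-norms which make a prescribed set of vectors small. For a related failure of contraction in $F$-spaces, concerning unconditionally convergent series, see \cite{RR}.

For $n\ge1$ let $d=2^n$ and $M=\lceil\sqrt n\,\rceil$, and write $s(z)=\sum_iz_i$ for $z\in\RR^d$. Consider the finite sets
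\begin{align*}
\nA_n&:=\{z\in\ZZ^d:\|z\|_\infty\le n,\ |s(z)|\le d^{2/3}\},\\
\nB_n&:=\{w-\theta v:v,w\in\ZZ^d,\ \|v\|_\infty,\|w\|_\infty\le n,\ |s(v)|\ge d/n^2\}.
\end{align*}
Let $\Sigma_n^k$ be the set of real linear combinations of at most $k$ elements of $\nA_n$, with $\Sigma^0_n=\{0\}$. It is a finite union of subspaces, hence closed.

\begin{lemma}\label{lem:lattice}
There is $n_0$ such that $\nB_n\cap\Sigma^M_n=\emptyset$ for $n\ge n_0$.
\end{lemma}

\begin{proof}
Suppose that $w-\theta v\in\nB_n$ lies in the span of linearly independent $z^1,\dots,z^k\in\nA_n$, with $k\le M$. This span is defined by linear equations with rational coefficients. As $\theta$ is irrational, $v$ satisfies these equations too, so $v=\sum_j\alpha_jz^j$. Cramer's rule, applied to a nonsingular $k\times k$ integer submatrix, gives $|\alpha_j|\le k!\,n^k\le(Mn)^M$. Therefore
\[
d/n^2\le|s(v)|\le M(Mn)^Md^{2/3}.
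\]
This is impossible for large $n$, since $M(Mn)^M=\ee^{o(n)}$.
\end{proof}

Let $\delta_n>0$ be the $\|\cdot\|_\infty$-distance between $\nB_n$ and $\Sigma^M_n$ if $n\ge n_0$, and let $\delta_n=1$ otherwise. Define
\[
|x|_n:=\inf_{k\ge0}\Big(\frac kM+\frac{\dist_\infty(x,\Sigma^k_n)}{\delta_n}\Big),\qquad x\in\RR^d .
\]
The sets $\Sigma^k_n$ are stable under scalars, and $\Sigma^k_n+\Sigma^l_n\subseteq\Sigma^{k+l}_n$. Also $\min(1/M,\|x\|_\infty/\delta_n)\le|x|_n\le\|x\|_\infty/\delta_n$. So $|\cdot|_n$ is an $F$-norm inducing the usual topology. By construction,
\begin{equation}\label{eq:sizes}
|x|_n\le n^{-1/2}\quad(x\in\RR\nA_n),\qquad |x|_n\ge1\quad(x\in\nB_n,\ n\ge n_0).
\end{equation}
Put
\[
E:=\Big\{x=(x^{(n)})_n\in\prod_{n\ge1}\RR^{2^n}:|x^{(n)}|_n\to0\Big\},\qquad|x|:=\sup_n|x^{(n)}|_n .
\]
This space is complete, and the sequences with finitely many nonzero blocks are dense. It follows that scalar multiplication is continuous and that $E$ is a separable $F$-space. The coordinate functionals are continuous and separate points.

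\subsection{The process}
Let $P^1,P^2,\dots$ be independent Poisson processes of rate one, and define
\[
X^{(n)}_t:=(P^i_t-P^{i+d}_t)_{1\le i\le d},\qquad d=2^n .
\]
By the inequalities of Markov and Doob,
\begin{equation}\label{eq:tails}
\begin{aligned}
\PP\big(\max_{i\le2d}P^i_u>n\big)&\le2(2/\ee)^n\,\EE\exp(P^1_u),\\
\PP\big(\sup_{t\le u}|s(X^{(n)}_t)|>d^{2/3}\big)&\le2ud^{-1/3}.
\end{aligned}
\end{equation}
Both bounds are summable in $n$. Almost surely, for all large $n$, we thus have $X^{(n)}_t\in\nA_n$ for all $t\le u$. By \eqref{eq:sizes}, $X=(X^{(n)})_n$ is the locally uniform limit in $E$ of its truncations to finitely many blocks. Hence it is a \cadlag{} L\'evy process in $E$.

Each jump of $P^i$ makes $X$ jump by a fixed vector $x_i\ne0$. These vectors are distinct and there are no other jumps, so $\nu=\sum_i\delta_{x_i}$. In particular $X$ is $\sigma(N)$-measurable, and $X=J$.

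\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(1) An exhaustion corresponds to finite sets $I_k=\{i:x_i\in A_k\}$ increasing to $\NN$. The process $R^k$ is obtained from $X$ by omitting the $P^i$ with $i\in I_k$. Suppose that vectors $b_k$ as in (1) exist. Then $L^k_\theta-\theta L^k_1$ converges in probability. Each block of $L^k$ eventually equals that of $X$, so the limit is $X_\theta-\theta X_1$. Thus
\begin{equation}\label{eq:bridge}
R^k_\theta-\theta R^k_1\longrightarrow0\quad\text{in probability.}
\end{equation}

Let $m\ge\max(2,n_0)$, and let $k$ be so large that $I_k\supseteq\{1,\dots,2^m\}$. The densities $\rho_n=2^{-n}\#(I_k\cap[1,2^n])$ satisfy $\rho_m=1$ and $\rho_n\to0$. Since $\sum_{n\ge m}n^{-2}<1$, there is $n\ge m$ with $\rho_n-\rho_{n+1}\ge n^{-2}$.

Let $v$ and $w$ be the $n$-th blocks of $R^k_1$ and $R^k_\theta$. They are integer vectors, and
\[
\EE s(v)=\#(I_k\cap(d,2d])-\#(I_k\cap[1,d])=-2d(\rho_n-\rho_{n+1})\le-2d/n^2 .
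\]
The variance of $s(v)$ is at most $2d$, so $\PP(|s(v)|<d/n^2)\le2n^42^{-n}$. Together with \eqref{eq:tails}, this shows that $w-\theta v\in\nB_n$ with a probability which tends to one as $m\to\infty$. By \eqref{eq:sizes}, $\PP(|R^k_\theta-\theta R^k_1|\ge1)\to1$. This contradicts \eqref{eq:bridge}.

(2) Let $G$ consist of the elements of $E$ with integer coordinates. Continuous functions from $T$ to $G$ are constant. Constant compensators tend to zero, as \eqref{eq:J} shows at $t=0$. They could thus be replaced by $0$, contrary to (1).
\end{proof}

In a complete locally convex space, every infinitely divisible Radon measure embeds in a continuous convolution semigroup \cite{Sie74}. This also fails in our space.

\begin{corollary}
There is an infinitely divisible probability measure on $E$ which is not the law at time $1$ of any L\'evy process in $E$.
\end{corollary}

\begin{proof}
Let $Z^{(n)}_t=(P^i_t-t)_{i\le d}$. For $q\in\NN$, estimates as in \eqref{eq:tails} show that a.s.\ $qZ^{(n)}_{1/q}\in\nA_n$ for all large $n$. So $Z_{1/q}\in E$ a.s., and the law of $Z_1$ is infinitely divisible on $E$. Suppose that a L\'evy process $\wt Z$ in $E$ has this law at time $1$. By uniqueness in finite dimensions, $\wt Z^{(n)}_\theta$ has the law of $Z^{(n)}_\theta$. The latter belongs to $\nB_n$, with $v=(1,\dots,1)$, with probability tending to one. By \eqref{eq:sizes}, this contradicts $|\wt Z^{(n)}_\theta|_n\to0$.
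\end{proof}

\end{document}
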